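\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\lk}{lk}
\definecolor{dgreen}{rgb}{0.05,0.5,0.06}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Shared surgeries from a knotted chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kegel and Piccirillo found pairs of distinct knots whose Dehn surgeries agree at four slopes, and told them apart by a long computer-assisted calculation of HOMFLYPT polynomials. We give a short proof of their theorem by hand. Our knots come from a chain of three unknots tied along a non-invertible knot, and a single Baumslag--Solitar relation distinguishes them. The same chain also yields distinct knots that share five surgeries.
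\end{abstract}

\keywords{Dehn surgery, characterizing slopes, satellite knots, non-invertible knots}

\maketitle

How much of a knot in $S^3$ is remembered by its Dehn surgeries? Lickorish~\cite{Li} showed that one surgery need not determine the knot. Infinitely many surgeries always do; a proof of this folklore statement was recently given by Sorya~\cite{So}. It had been expected that two would be enough, until Kegel and Piccirillo proved the following.

\begin{thm}[{\cite[Theorem 0.1]{KP}}]\label{thm:main}
Let $n$ be an integer with $|n|\geq2$. Then there are non-isotopic knots $K_n$ and $K_n'$ in $S^3$ such that $K_n(r)\cong K'_n(r)$ for $r=n+1$, $n+2$, $n+3$ and $2n+2$.
\end{thm}

The proof in~\cite{KP}, which is the only one we know of, has two parts. The common surgeries come from a few Kirby moves on an RBG link, a tool introduced in~\cite{Pi}. Most of the work goes into showing that the knots are different. This is done with the HOMFLYPT polynomial, through nested skein recursions for twists on two, three, four and five strands. It involves twenty auxiliary families of links, and initial values found by computer.

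\vspace{5pt}
The purpose of this note is to prove Theorem~\ref{thm:main} without any such calculation. We keep the Kirby moves of~\cite{KP}, but apply them to a closed chain of three unknots. We tie the chain along a non-invertible knot, and we fill one of its components with a knot exterior in place of a solid torus. The two resulting knots then remember the groups
\[
\langle \gamma,h\mid h\gamma h^{-1}=\gamma^{-n}\rangle
\quad\text{and}\quad
\langle \beta,h\mid h^{-1}\beta h=\beta^{-n}\rangle,
\]
together with the conjugacy class of $h$. On the commutator subgroup, $h$ acts as multiplication by $-n$ in the first case and by $-1/n$ in the second. This distinguishes the knots for all $|n|\geq2$ at once. Beyond Kirby calculus, we use only the uniqueness of the JSJ decomposition and the classical fact that there are infinitely many invertible and infinitely many non-invertible hyperbolic knots.

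\vspace{5pt}
Our knots are satellites, so they are not the examples of~\cite{KP}, and unlike~\cite{KP} we make no claim about their traces. Satellite knots with one common surgery were constructed by Brakes~\cite{Br} and by Wakelin~\cite{Wak}. The idea of getting two different satellites from the two orientations of a non-invertible companion is also an old one; see for example Kuperberg~\cite{Ku}.

The chain has a symmetry of order three. With the help of some hyperbolic geometry, this symmetry provides one more slope. As far as we know, the following is new.

\begin{thm}\label{thm:five}
There are non-isotopic knots $K$ and $K'$ in $S^3$ such that $K(r)\cong K'(r)$ for five different rational numbers $r$.
\end{thm}

\subsection*{Outline}
We build the knots in Section~\ref{sec:construct} and tell them apart in Section~\ref{sec:distinguish}. These two sections contain the whole proof of Theorem~\ref{thm:main}, and they use no result of~\cite{KP}. Section~\ref{sec:five} proves Theorem~\ref{thm:five}, and Section~\ref{sec:questions} poses two questions.

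\subsection*{Conventions}
Everything is smooth, and $\cong$ stands for an orientation-preserving diffeomorphism. Knots are called non-isotopic if they are so as unoriented knots. We write $\nu K$, $E_K$ and $K(r)$ for a tubular neighborhood, the exterior and the $r$-surgery of a knot $K$. The slope $p/q$ is the class $\pm(p\mu_K+q\lambda_K)$, where $\mu_K$ is the meridian and $\lambda_K$ the Seifert longitude. A knot is \emph{invertible} if some orientation-preserving diffeomorphism of $S^3$ carries it to itself and reverses its direction. For handle slides, blow downs and slam dunks see~\cite[Chapter 5]{GS}.

\section{Constructing knots from a chain}\label{sec:construct}

Fix an integer $n$ with $|n|\geq2$, a knot $J$, and an invertible knot $C$. We will specify $J$ and $C$ in Section~\ref{sec:distinguish}. Identify $V=D^2\times S^1$ with $\nu J$ using the Seifert framing.

\begin{defi}
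The \emph{chain} $L=R\cup B\cup G\subset V\subset S^3$ is the link shown in Figure~\ref{fig:chain}. It consists of three unknots joined in a cycle by three identical clasps. In other words, $L$ is the preimage of the Whitehead pattern under the $3$-fold cover $V\to V$.
\end{defi}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.1]
\begin{scope}
\clip (0,-1) rectangle (7.2,1);
\foreach \x/\col in {0/red,2.4/blue,4.8/dgreen,7.2/red}{
  \draw[color=\col,thick] (\x,0) ellipse [x radius=1.6,y radius=0.6];}
\foreach \x/\col in {0/red,2.4/blue,4.8/dgreen,7.2/red}{
  \foreach \ang in {120,300}{
    \draw[shift={(\x,0)},color=\col,thick,preaction={draw=white,line width=5pt}]
      (\ang:1.6 and 0.6) arc [start angle=\ang,delta angle=35,x radius=1.6,y radius=0.6];}}
\end{scope}
\draw (0,1)--(7.2,1) (0,-1)--(7.2,-1);
\draw[dashed] (0,-1)--(0,1) (7.2,-1)--(7.2,1);
\node[left] at (0,0) {$\Delta$};
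\node[right] at (7.2,0) {$\Delta$};
\node[red] at (0.35,0) {$R$};
\node[blue] at (2.4,0) {$B$};
\node[dgreen] at (4.8,0) {$G$};
\node[red] at (6.85,0) {$R$};
\end{tikzpicture}
\caption{The chain $L$ in the solid torus $V$, cut open along a meridian disk $\Delta$. All components are oriented counterclockwise.}
\label{fig:chain}
\end{figure}

Any two components form a Hopf link in a ball that misses some meridian disk of $V$. Rotating the $S^1$ factor by a third of a turn permutes the components cyclically. We orient $L$ invariantly under this rotation and choose the handedness of the clasps so that
\[
\lk(R,B)=\lk(B,G)=\lk(G,R)=-1.
\]
Let $L(r,b,g)$ be the result of surgery on $S^3$ along $R$, $B$, $G$ with slopes $r$, $b$, $g$. An entry $*$ means that the component is drilled out and not filled. The rotation extends to an isotopy of $S^3$, so
\begin{equation}\label{eq:rotate}
L(r,b,g)\cong L(g,r,b)
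\end{equation}
by a diffeomorphism that preserves the slopes on any unfilled component.

We need one more kind of filling. Let $L(C,b,g)$ be obtained by gluing $E_C$ to the torus $\partial\nu R$ of $L(*,b,g)$, compatibly with orientations, so that $\mu_C$ has slope $1/n$ and $\lambda_C$ has slope $0$. There are two such gluings, and they differ by $-\mathrm{id}$. They give the same manifold because $C$ is invertible.

\begin{lem}\label{lem:sphere}
Both $L(C,\infty,n)$ and $L(C,n,\infty)$ are diffeomorphic to $S^3$.
\end{lem}

\begin{proof}
Since $R\cup G$ is a Hopf link, $L(*,\infty,n)$ is a solid torus whose meridian has slope $1/n$ on $\partial\nu R$. This meridian is glued to $\mu_C$, so we obtain the trivial filling of $E_C$. The same applies to $R\cup B$.
\end{proof}

Let $K_n$ be the knot $B$ in the $3$-sphere $L(C,\infty,n)$, and let $K'_n$ be the knot $G$ in the $3$-sphere $L(C,n,\infty)$.

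\begin{thm}\label{thm:share}
We have $K_n(r)\cong K_n'(r)$ for $r\in\{n+1,n+2,n+3,2n+2\}$.
\end{thm}

The diffeomorphisms come from the next lemma. The Kirby moves in its proof are those of~\cite[Section 1]{KP}.

\begin{lem}\label{lem:swap}
For $s\in\{-1,0,1,n\}$ there is an orientation-preserving diffeomorphism $L(*,s,n)\to L(*,n,s)$ that preserves every slope on $\partial\nu R$.
\end{lem}

\begin{proof}
For $s=n$ take the identity. In the other cases it suffices, by~\eqref{eq:rotate}, to show that $L(*,s,n)\cong L(n,s,*)$ by a map that takes each slope on $R$ to the same slope on $G$. Let $D$ be the evident disk bounded by $B$. It meets each of $R$ and $G$ once.

Suppose $s=0$. Join the two intersection points by an arc in $D$. Let $W$ be the band sum of $R$ and $G$ along this arc, with the band perpendicular to $D$, so that $W$ misses $D$. In $L(*,0,n)$, slide $R$ over $G$ along the band. Now $B$ is a $0$-framed meridian of $G$, and a slam dunk erases $B\cup G$. This identifies $L(*,0,n)$ with $E_W$ and adds $n+2\ell$ to every slope, where $\ell$ is the linking number of $R$ and $G$ when they are oriented compatibly with $W$. Sliding $G$ over $R$ along the same band identifies $L(n,0,*)$ with $E_W$ and adds the same number to every slope.

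Suppose $s=\pm1$. Blowing down $B$ puts a full twist in the two strands through $D$, so that they clasp each other, and subtracts $s$ from all slopes on both $R$ and $G$. What remains is a closed chain $R\cup G$ in $V$, made of two clasps and possibly some half twists between them. A half twist can be moved across a clasp by a flype, and clasps of opposite handedness differ by a half twist. So we may assume that the two clasps are identical and that all the half twists lie in one place. Rotate the $S^1$ factor of $V$ by half a turn, and flype the half twists back to where they were. This isotopy of $S^3$ exchanges $R$ and $G$, and so gives the required map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:share}]
Gluing in $E_C$, we get $L(C,s,n)\cong L(C,n,s)$ for $s\in\{-1,0,1,n\}$ from Lemma~\ref{lem:swap}. These manifolds are surgeries on $K_n$ and $K_n'$, and it remains to find the slopes.

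On first homology, gluing in $E_C$ has the same effect as $0$-filling. Hence $H_1(E_{K_n})$ is generated by $\mu_R,\mu_B,\mu_G$, with relations
\[
0=\lambda_R=-\mu_B-\mu_G
\quad\text{and}\quad
0=n\mu_G+\lambda_G=n\mu_G-\mu_R-\mu_B.
\]
It follows that
\begin{equation}\label{eq:homology}
\mu_R=-(n+1)\mu_B
\quad\text{and}\quad
\lambda_B=-\mu_R-\mu_G=(n+2)\mu_B.
\end{equation}
So the Seifert longitude of $K_n$ is $\lambda_B-(n+2)\mu_B$, and $L(C,s,n)=K_n(s+n+2)$. Exchanging the letters $B$ and $G$ gives $L(C,n,s)=K'_n(s+n+2)$.
\end{proof}

\section{Distinguishing the knots}\label{sec:distinguish}

Write $V(r,b,g)$ for the result of surgery on $V$ along $L$, and put $N=V(*,*,n)$ and $N'=V(*,n,*)$. These two manifolds do not depend on $J$ or $C$, and
\begin{equation}\label{eq:pieces}
E_{K_n}=E_J\cup_{\partial V}N\cup_{\partial\nu R}E_C,
\qquad
E_{K'_n}=E_J\cup_{\partial V}N'\cup_{\partial\nu R}E_C.
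\end{equation}

Recall the JSJ theorem~\cite{JS,Jo}: a compact orientable irreducible $3$-manifold bounded by incompressible tori contains a minimal finite family of disjoint incompressible tori that cuts it into atoroidal or Seifert fibered \emph{pieces}, and this family is unique up to isotopy. It applies to $N$ and $N'$ by Lemma~\ref{lem:irreducible} below.

\begin{thm}\label{thm:distinct}
Let $J$ be a non-invertible hyperbolic knot and $C$ an invertible hyperbolic knot. Suppose that $E_J$ and $E_C$ are not diffeomorphic to each other or to any piece of $N$ or $N'$. Then $K_n$ and $K_n'$ are not isotopic.
\end{thm}

Such $J$ and $C$ are easy to find. The pretzel knots $P(3,5,m)$ with $m\geq7$ odd are non-invertible by Trotter~\cite{Tr}, and the twist knots with at least four crossings are invertible. All of these are prime alternating knots other than torus knots, and hence hyperbolic~\cite{Me}. Within each family the determinant distinguishes the exteriors, while $N$ and $N'$ have only finitely many pieces. Thus Theorems~\ref{thm:share} and~\ref{thm:distinct} imply Theorem~\ref{thm:main}.

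\vspace{5pt}
Let $\Gamma$ and $\Gamma'$ be the quotients of $\pi_1(N)$ and $\pi_1(N')$ by the normal closure of $\pi_1(\partial\nu R)$. In both groups, let $h$ be the class of the longitude $\lambda_J\subset\partial V$, taken with the same orientation. The next lemma is the heart of the proof.

\begin{lem}\label{lem:groups}
No isomorphism $\Gamma\to\Gamma'$ takes $h$ to a conjugate of $h$.
\end{lem}

\begin{proof}
Killing $\pi_1(\partial\nu R)$ amounts to putting $\nu R$ back and then killing the loop $R$. So we only need the homotopy class of $R$ in the complement of $B\cup G$.

Cut $V$ along the disk $\Delta$ of Figure~\ref{fig:chain}. The result is a ball containing the Hopf link $B\cup G$. The group of this link is $\Z^2$, generated by meridians $\beta$ of $B$ and $\gamma$ of $G$, and the longitudes are $\lambda_B=\gamma^{-1}$ and $\lambda_G=\beta^{-1}$. Regluing gives
\[
\pi_1\big(V\setminus(B\cup G)\big)=\langle\beta,\gamma,h\mid\beta\gamma=\gamma\beta\rangle.
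\]
The disk $\Delta$ cuts $R$ into two arcs. Closed up in $\Delta$, they are a meridian of $B$ at one end of the ball and a meridian of $G$ at the other end. Hence, for a suitable orientation of $J$, the loop $R$ is freely homotopic to
\[
\beta^{-1}\cdot h\gamma^{-1}h^{-1},
\]
where the exponents of $\beta$ and $\gamma$ are given by the linking numbers. Now $n$-surgery on $G$ imposes $\beta=\gamma^n$, whereas $n$-surgery on $B$ imposes $\gamma=\beta^n$. Therefore
\begin{equation}\label{eq:BS}
\Gamma=\langle\gamma,h\mid h\gamma h^{-1}=\gamma^{-n}\rangle,
\qquad
\Gamma'=\langle\beta,h\mid h^{-1}\beta h=\beta^{-n}\rangle.
\end{equation}
Each of these is the Baumslag--Solitar group $\Z[1/n]\rtimes\langle h\rangle$, with commutator subgroup $(n+1)\Z[1/n]\neq0$. Every conjugate of $h$ acts on this torsion-free abelian group as multiplication by $-n$ in the case of $\Gamma$, and by $-1/n$ in the case of $\Gamma'$. Since $n^2\neq1$, the lemma follows.
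\end{proof}

\begin{lem}\label{lem:irreducible}
The manifolds $N$ and $N'$ are irreducible and have incompressible boundary.
\end{lem}

\begin{proof}
We treat $N$; for $N'$ exchange $B$ and $G$. Taking $J$ and $C$ to be unknots in~\eqref{eq:pieces} shows that $N$ is the exterior of a $3$-component link in $S^3$. It suffices to show that this link is not split. A splitting sphere would separate $\partial\nu B$ from $\partial\nu R$ or from $\partial V$. The first is impossible because $\mu_R$ has linking number $-(n+1)\neq0$ with $K_n$, by~\eqref{eq:homology}. In the second case $\Gamma$ would be a free product with conjugates of $\beta=\gamma^n$ and $h$ in different factors. Both elements have infinite order, so $\Gamma$ would contain a free group of rank two. But $\Gamma=\Z[1/n]\rtimes\Z$ is solvable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
By Lemma~\ref{lem:irreducible}, the tori $\partial V$ and $\partial\nu R$ in~\eqref{eq:pieces} are essential. Each of them cuts off a hyperbolic manifold, so they are JSJ tori. Thus the pieces of $E_{K_n}$ are $E_J$, $E_C$ and the pieces of $N$, and likewise for $E_{K_n'}$.

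Suppose that an orientation-preserving diffeomorphism $\phi$ between the two $3$-spheres takes $K_n$ to $K_n'$. After an isotopy it takes pieces to pieces. Our hypothesis then forces
\[
\phi(E_J)=E_J,\qquad\phi(E_C)=E_C,\qquad\phi(N)=N'.
\]
Each of $R\cup G$ and $R\cup B$ misses a meridian disk of $V$. So in both $3$-spheres, $\mu_J$ is the unique slope that is null-homologous outside $E_J$. Hence $\phi|_{E_J}$ preserves this slope, and extends to an orientation-preserving diffeomorphism of $S^3$ taking $J$ to itself. As $J$ is non-invertible, $\phi$ preserves the oriented longitude $\lambda_J$ up to isotopy. Since $\phi$ also preserves $\partial\nu R$, its restriction to $N$ induces an isomorphism $\Gamma\to\Gamma'$ taking $h$ to a conjugate of $h$. This contradicts Lemma~\ref{lem:groups}.
\end{proof}

\begin{rem}
The proof gives a little more information.
\begin{enumerate}
\item The knots $P(3,5,m)$ have non-zero signature, so they are chiral. For these $J$, the argument also rules out an orientation-reversing $\phi$. Thus $K_n'$ is not the mirror image of $K_n$ either.
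\item The groups~\eqref{eq:BS} explain the list of slopes. Filling the remaining component with an integer slope $s$ turns them into groups $\Z/(ns-1)\rtimes\langle h\rangle$, in which $h$ acts by $-n$ and by $-s$ respectively. These actions agree if and only if $ns-1$ divides $n-s$. Since $(ns-1)^2-(n-s)^2=(n^2-1)(s^2-1)$, this happens exactly for $s\in\{-1,0,1,n\}$.
\end{enumerate}
\end{rem}

\section{Knots that share five surgeries}\label{sec:five}

If we fill $R$ with a solid torus of slope $y$ in place of $E_C$, then the rotation~\eqref{eq:rotate} makes $y$ a fifth common slope. To distinguish the knots we have to recover $R$ in another way, and for this we use two standard facts about a cusped hyperbolic $3$-manifold of finite volume. First, for all but finitely many slopes on a given cusp, the filled manifold is hyperbolic and the core of the filling is its unique shortest closed geodesic~\cite{Th,NZ}. Second, every diffeomorphism between two such cusped manifolds is isotopic to an isometry~\cite{Pr,Wal}.

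\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $J$ be any non-invertible hyperbolic knot. The manifold $V(*,*,*)$ is a $3$-fold cover of the exterior of the Whitehead link, so it is hyperbolic. Choose $n\geq2$ so large that $N$ and $N'$ are hyperbolic. Then put $y=k/(kn+1)$, with $k\geq1$ so large that $M=V(y,*,n)$ and $M'=V(y,n,*)$ are hyperbolic and have the cores of the $y$-fillings as their unique shortest closed geodesics.

The slopes $y$ and $1/n$ intersect once. So, as in Lemma~\ref{lem:sphere}, the manifolds $L(y,\infty,n)$ and $L(y,n,\infty)$ are $3$-spheres. Let $K$ be the knot $B$ in the first and $K'$ the knot $G$ in the second. We have
\[
L(y,s,n)\cong L(y,n,s)\quad\text{for } s\in\{-1,0,y,1,n\},
\]
by~\eqref{eq:rotate} if $s=y$ and by Lemma~\ref{lem:swap} otherwise. The relations in $H_1(E_K)$ are $k\mu_R=(kn+1)(\mu_B+\mu_G)$ and $\mu_R=n\mu_G-\mu_B$. They give $\mu_G=-(kn+k+1)\mu_B$, and hence $\lambda_B=c\mu_B$ with
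\[
c=n+2+k(n+1)^2.
\]
The same computation applies to $K'$. Thus $K(r)\cong K'(r)$ for the five slopes
\[
c-1\;<\;c\;<\;c+y\;<\;c+1\;<\;c+n.
\]

The pieces of $E_K$ are $E_J$ and $M$, and those of $E_{K'}$ are $E_J$ and $M'$. Here $M$ and $M'$ have two boundary components and $E_J$ has one. If $K$ and $K'$ were isotopic, then the proof of Theorem~\ref{thm:distinct} would give a diffeomorphism $M\to M'$ that preserves $\partial V$ and its oriented longitude. We may take it to be an isometry, and then it matches the shortest geodesics. Drilling these out gives a diffeomorphism $N\to N'$ that preserves $\partial\nu R$ and the conjugacy class of $h$, contrary to Lemma~\ref{lem:groups}.
\end{proof}

\section{Two open questions}\label{sec:questions}

Kegel and Piccirillo conjecture that two distinct knots can share arbitrarily many integer surgeries~\cite{KP}. Our fifth slope is not an integer, so we leave the next case of their conjecture open.

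\begin{ques}
Can two non-isotopic knots share five integer surgeries?
\end{ques}

Our way of distinguishing knots relies on essential tori in their exteriors.

\begin{ques}
Can the knots in Theorem~\ref{thm:five} be chosen hyperbolic?
\end{ques}

\begin{thebibliography}{Wak26}

\bibitem[Bra80]{Br} W. R. Brakes, \emph{Manifolds with multiple knot-surgery descriptions}, Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 443--448.

\bibitem[GS99]{GS} R. E. Gompf and A. I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Graduate Studies in Mathematics, vol. 20, Amer. Math. Soc., 1999.

\bibitem[JS79]{JS} W. H. Jaco and P. B. Shalen, \emph{Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. \textbf{21} (1979), no. 220.

\bibitem[Joh79]{Jo} K. Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Mathematics, vol. 761, Springer, 1979.

\bibitem[KP25]{KP} M. Kegel and L. Piccirillo, \emph{Knots that share four surgeries}, 2025, arXiv:2505.13168.

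\bibitem[Kup96]{Ku} G. Kuperberg, \emph{Detecting knot invertibility}, J. Knot Theory Ramifications \textbf{5} (1996), 173--181.

\bibitem[Lic76]{Li} W. B. R. Lickorish, \emph{Surgery on knots}, Proc. Amer. Math. Soc. \textbf{60} (1976), 296--298.

\bibitem[Men84]{Me} W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem[NZ85]{NZ} W. D. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985), 307--332.

\bibitem[Pic19]{Pi} L. Piccirillo, \emph{Shake genus and slice genus}, Geom. Topol. \textbf{23} (2019), 2665--2684.

\bibitem[Pra73]{Pr} G. Prasad, \emph{Strong rigidity of $\mathbb{Q}$-rank 1 lattices}, Invent. Math. \textbf{21} (1973), 255--286.

\bibitem[Sor26]{So} P. Sorya, \emph{On the number of shared Dehn surgeries between two knots}, 2026, arXiv:2607.07876.

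\bibitem[Thu79]{Th} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\bibitem[Tro63]{Tr} H. F. Trotter, \emph{Non-invertible knots exist}, Topology \textbf{2} (1963), 275--280.

\bibitem[Wak26]{Wak} L. Wakelin, \emph{Characterising slopes for hyperbolic knots and Whitehead doubles}, Algebr. Geom. Topol. \textbf{26} (2026), 625--657.

\bibitem[Wal68]{Wal} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
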